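\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\tp}{{\mathsf T}}
\title{Perfect state transfer on mixed graphs:\\exact transfer times and global periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
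\maketitle

\begin{abstract}
We determine the transfer times of complete perfect state transfer (PST) classes in unweighted mixed graphs, with no rescaling of time. A finite set $\Lambda\subset\R/\Z$ containing zero occurs with minimum vertex period $T$ exactly when $N=(2\pi/T)^2$ is an integer and $\sqrt N\cot(\pi(x-y))\in N+2\Z$ for all distinct $x,y\in\Lambda$. Each such pair occurs in a connected oriented graph that is globally periodic with the same period $T$. We prove the corresponding result for return phase $-1$. This strengthens Song's classification of normalized transfer times, in which the period is not prescribed and periodicity is obtained only on the class. It follows that globally periodic graphs have complete classes of every size. If the period is left free, the graph can also be taken regular. Finally, we determine the sets that occur in oriented Cayley graphs.
\end{abstract}

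\noindent\textbf{Keywords.} Perfect state transfer; mixed graph; oriented graph; global periodicity; integral lattice.
\par\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 05C50, 81P45, 11C20.

\section{Introduction}
Graphs in this paper are finite, simple and unweighted. The Hermitian adjacency matrix $H$ of a mixed graph has entry $1$ on undirected edges and entries $\pm\ii$ on arcs, and its transition matrix is $U(t)=e^{-\ii tH}$. For an oriented graph, $H=\ii A$ and $U(t)=e^{tA}$, where the skew adjacency matrix $A$ has entries in $\{0,\pm1\}$. There is \emph{perfect state transfer} (PST) from $a$ to $b$ at time $t$ when $|U(t)_{b,a}|=1$. The vertices that $a$ reaches in this way, together with $a$, form its \emph{complete PST class}.

Suppose that $\e_a$ is not an eigenvector and that $U(t)\e_a$ is a multiple of $\e_a$ for some $t>0$. By a theorem of Godsil~\cite[Theorem~6.1]{GReal}, this holds whenever the class has at least two vertices. The least such $t$ is the \emph{minimum vertex period} $T$, and the corresponding scalar is the \emph{return phase}. The times of PST from $a$, divided by $T$, form a finite set $\Lambda\subset\R/\Z$ of \emph{normalized transfer times}, with one element for each vertex of the class. We then say that the graph \emph{realizes} $(\Lambda,T)$, or simply $\Lambda$. The graph is \emph{globally periodic} if $U(t)$ is scalar for some $t>0$.

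Godsil and Lato~\cite{GL} described periodicity and PST in oriented graphs in spectral terms. Restrictions on class sizes and transfer times are known for normal Cayley graphs, by Chan, Pantangi, Razafimahatratra and Sin~\cite{CPRS}, for circulants, by Song~\cite{SongCirc}, and for abelian Cayley graphs, by Jiang, Liu and Wang~\cite{JLW}. The closest earlier result is Song's theorem for general mixed graphs~\cite[Theorem~1.1]{Song}: a finite set $\Lambda\ni0$ is realized with \emph{some} period if and only if
\begin{equation}\label{eq:cos}
 \cos(2\pi(x-y))\in\Q\qquad(x,y\in\Lambda).
\end{equation}
The construction there speeds up the walk in order to clear denominators and weights, so the period cannot be chosen. It also leaves the eigenvalues outside the support of the class uncontrolled. Song asks whether globally periodic graphs can have arbitrarily large classes~\cite[Question~2]{Song}, and which sets occur in regular graphs and in oriented Cayley graphs~\cite[Question~4]{Song}.

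\begin{question}\label{q:main}
Which pairs $(\Lambda,T)$ are realized by connected mixed graphs, and which of them by globally periodic graphs?
\end{question}

The two parts of the question have the same answer.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\R/\Z$ be finite with $0\in\Lambda$, and let $T>0$. Put
\[
 N=(2\pi/T)^2,\qquad h(x,y)=\sqrt N\cot(\pi(x-y))\quad(x,y\in\Lambda,\ x\ne y).
\]
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A connected mixed graph realizes $(\Lambda,T)$.
\item A connected oriented graph with $U(T)=I$ realizes $(\Lambda,T)$.
\item $N$ is an integer, and every $h(x,y)$ is an integer of the same parity as $N$.
\end{enumerate}
A connected oriented graph realizes $(\Lambda,T)$ with return phase $-1$ if and only if \textup{(iii)} holds and
\begin{equation}\label{eq:negative}
 4\mid N,\qquad h(x,y)^2+N\text{ is a perfect square for all distinct }x,y\in\Lambda.
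\end{equation}
In that case the graph can be chosen with $U(T)=-I$.
\end{theorem}

Since $\cos(2\pi(x-y))=(h^2-N)/(h^2+N)$ for $h=h(x,y)$, condition (iii) is an integral refinement of~\eqref{eq:cos}. Sets satisfying~\eqref{eq:cos} exist in every size~\cite{Song}, so the theorem answers \cite[Question~2]{Song} affirmatively. It also lists all real numbers that are PST times of mixed graphs. For example, no mixed graph has PST between distinct vertices at time $\pi$ or $\pi/3$; see Corollary~\ref{cor:times}. Our second theorem answers \cite[Question~4]{Song}.

\begin{theorem}\label{thm:regular}
Every finite set $\Lambda\ni0$ satisfying~\eqref{eq:cos} is realized by a connected oriented graph that is regular and globally periodic. The sets realized by connected oriented Cayley graphs are exactly the grids $\frac1k\Z/\Z$ with $k\in\{1,2,3,4,6\}$.
\end{theorem}

In the Cayley statement, necessity is due to Song~\cite[Section~8]{Song}, and the new case is $k=6$.

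The necessity of (iii) comes from the fact that a return probability has integer derivatives at time zero. Sufficiency is proved in three stages, none of which changes the time scale. We construct a return amplitude whose derivatives at all the prescribed times are integers. We turn the resulting integral lattice into an oriented graph. We then add vertices that leave the walk from the class unchanged and place every eigenvalue in one arithmetic progression.

Several ingredients come from earlier work. From~\cite{Song} we use the field restriction, a product of cosine factors, and the use of singleton cells to select targets. Correcting a polynomial by successive rounding is in the spirit of Fekete and Szeg\H{o}~\cite{FS}. Reduced bases were used to write integral forms as sums of squares by Beli, Chan, Icaza and Liu~\cite{BCIL}; we use the bases of Seysen~\cite{Seysen}. Arithmetic constructions of symmetric integer matrices with a given eigenvalue go back to Estes~\cite{Estes}.

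Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:necessity} proves necessity. Sections~\ref{sec:amplitude}--\ref{sec:global} carry out the three stages. Section~\ref{sec:consequences} gives consequences and proves Theorem~\ref{thm:regular}, and Section~\ref{sec:remarks} records what remains open.

\section{Periods and integer derivatives}\label{sec:prelim}
Throughout, $\delta=2\pi/T$ and $N=\delta^2$. The \emph{eigenvalue support} of $a$ is the set of eigenvalues of $H$ whose eigenspaces are not orthogonal to $\e_a$.

\begin{lemma}[{\cite[Lemmas~2.2, 3.1 and~3.2]{Song}}]\label{lem:song}
Suppose that a mixed graph realizes $(\Lambda,T)$. All vertices of the class have minimum vertex period $T$, the same return phase and the same eigenvalue support. The differences of the supported eigenvalues generate the group $\delta\Z$, and $\delta^2\in\Q$. For $x,y\in\Lambda$, PST occurs from the vertex labelled $y$ to the vertex labelled $x$ at time $\tau=T(x-y)$, and $e^{\ii\delta\tau}\in\Q(\ii\delta)$. If the graph is oriented and the return phase is $-1$, then $e^{\ii\delta\tau/2}\in\Q(\ii\delta)$.
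\end{lemma}

For $\tau\in\R$, let $\cH_\tau$ be the set of real analytic functions $g$ on $\R$ with $g^{(j)}(\tau)\in\Z$ for all $j\geq0$. It is a ring by the Leibniz rule. Put
\[
 u(t)=\frac{1-\cos\delta t}{N},\qquad \psi_j=\frac{(2u)^j}{(2j)!}\quad(j\geq0).
\]
Part (a) below is a classical property of Hurwitz series.

\begin{lemma}\label{lem:hurwitz}
Suppose that $N$ is an integer.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $g\in\cH_\tau$ and $g(\tau)=0$, then $g^k\in k!\,\cH_\tau$ for all $k\geq1$.
\item We have $\psi_j\in\cH_0$ and $\psi_j(t)=t^{2j}/(2j)!+O(t^{2j+2})$.
\item Let $g,\chi\in\cH_0$ be even, with $\chi(0)=1$. There are unique real numbers $a_j$ such that $g-\chi\sum_{j<s}a_j\psi_j=O(t^{2s})$ for every $s$, and they are integers.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by induction from $(g^k/k!)'=g'g^{k-1}/(k-1)!$. The identities $u''=1-Nu$ and $(u')^2=2u-Nu^2$ give $\psi_j''=\psi_{j-1}-Nj^2\psi_j$ for $j\geq1$. Since $\psi_j(0)=\psi_j'(0)=0$, induction gives $\psi_j\in\cH_0$. The leading term comes from $2u=t^2+O(t^4)$. By (b), the matrix $\bigl((\chi\psi_j)^{(2m)}(0)\bigr)_{m,j}$ is integral and triangular with diagonal entries one. This proves (c).
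\end{proof}

\section{Arithmetic restrictions}\label{sec:necessity}
We expand the return probability in the functions $\psi_j$ and evaluate it at a transfer time.

\begin{proposition}\label{prop:necessity}
If a mixed graph realizes $(\Lambda,T)$, then condition \textup{(iii)} of Theorem~\ref{thm:main} holds. If the graph is oriented and the return phase is $-1$, then~\eqref{eq:negative} also holds.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:song}, $\delta$ is an integer combination of eigenvalues of $H$, and hence an algebraic integer. As $N$ is rational, it is an integer. Fix distinct $x,y\in\Lambda$, and put $\tau=T(x-y)$ and $h=h(x,y)$. The real number
\[
 h=\ii\delta\,\frac{e^{\ii\delta\tau}+1}{e^{\ii\delta\tau}-1}
\]
lies in $\Q(\ii\delta)$, so it is rational. Thus $u(\tau)=2/(h^2+N)$ is a positive rational number.

Let $b$ be the vertex labelled $y$, and put $F(t)=|U(t)_{b,b}|^2=U(t)_{b,b}U(-t)_{b,b}$. The derivatives of $F$ at zero are real Gaussian integers, so $F\in\cH_0$. The function $F$ is even and its frequencies lie in $\delta\Z$, so it is a polynomial in $u$. Lemma~\ref{lem:hurwitz}(c) gives a finite expansion with integer coefficients, and PST at time $\tau$ gives
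\begin{equation}\label{eq:expansion}
 0=F(\tau)=1+\sum_{j\geq1}a_j\frac{2^ju(\tau)^j}{(2j)!}.
\end{equation}
Write $v_p$ for the $p$-adic valuation. For $j\geq1$ we have $v_p((2j)!)<2j/(p-1)$, so $v_p(2^j/(2j)!)>-j$ for every prime $p$. If $v_p(u(\tau))\geq1$, each term of the sum in~\eqref{eq:expansion} has positive valuation, which is impossible. Hence $1/u(\tau)=(h^2+N)/2$ is an integer. It follows that $h\in\Z$ and $h\equiv N\pmod2$.

If the return phase is $-1$, the supported eigenvalues lie in $\delta/2+\delta\Z$. Then $\delta/2$ is an algebraic integer and $4\mid N$. In an oriented graph, Lemma~\ref{lem:song} also gives $\sin(\delta\tau/2)\in\delta\Q$. The integer $h^2+N=\delta^2/\sin^2(\delta\tau/2)$ is therefore a square.
\end{proof}

\section{A return amplitude with integer derivatives}\label{sec:amplitude}
In Sections~\ref{sec:amplitude}--\ref{sec:global} we fix $\varepsilon\in\{1,-1\}$ and a pair $(\Lambda,T)$ satisfying (iii). If $\varepsilon=-1$, we also assume~\eqref{eq:negative}. Represent $\Lambda$ in $[0,1)$, and put
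\[
 \cD=\{T(x-y):x,y\in\Lambda\},\qquad \Theta=\{\theta\in\R:e^{\ii\theta T}=\varepsilon\}.
\]
Let $\chi=1$ if $\varepsilon=1$, and $\chi(t)=\cos(\delta t/2)$ if $\varepsilon=-1$. The space $\chi\R[u]$ consists of the finite sums $\sum_{\theta\in\Theta}\mu_\theta e^{\ii\theta t}$ with real \emph{weights} $\mu_\theta=\mu_{-\theta}$. The \emph{degree} of $\chi q(u)$ is the degree of $q$; it determines the largest frequency.

For $\tau=T(x-y)\neq0$, put $n_\tau=(h(x,y)^2+N)/2\in\Z$. Then $n_\tau u(\tau)=1$ and $n_\tau u'(\tau)=h(x,y)$, so the equation $u''=1-Nu$ gives
\begin{equation}\label{eq:nu}
 n_\tau u\in\cH_\tau\qquad(\tau\in\cD\setminus\{0\}).
\end{equation}
If $\varepsilon=-1$, then $\chi''=-(N/4)\chi$, and~\eqref{eq:negative} makes $\chi(\tau)$ and $\chi'(\tau)$ rational. For both signs, therefore, $u,\chi\in\cH_0$, and some positive integer multiples of $u$ and $\chi$ lie in $\cH_\tau$ for all $\tau\in\cD$.

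\begin{lemma}\label{lem:separator}
There is $w\in\Z[u]$ that lies in $\cH_\tau$ for every $\tau\in\cD$, vanishes on $\cD\setminus\{0\}$, and has $w(0)=1$.
\end{lemma}
\begin{proof}
The values at zero of the functions with the first two properties form a subgroup of $\Z$. It suffices to find, for each prime $p$, such a value that is prime to $p$.

List $\cD\setminus\{0\}$ as $\tau_1,\ldots,\tau_l$ so that the integers $n_i=n_{\tau_i}$ have nondecreasing $p$-adic valuations. Choose $k_1,\ldots,k_l\geq1$ successively so that $n_i^{k_1+\cdots+k_{i-1}}$ divides $k_i!$, and set
\[
 w_p=\prod_{i=1}^l(1-n_iu)^{k_i}\in\cH_0.
\]
By~\eqref{eq:nu} and Lemma~\ref{lem:hurwitz}(a), the $i$th factor lies in $k_i!\,\cH_{\tau_i}$. Hence the product of the first $i$ factors lies in $\cH_{\tau_i}$. For $j>i$, the denominator of $n_j/n_i$ is prime to $p$, and multiplication by it takes $n_ju$ into $\cH_{\tau_i}$. Thus $mw_p$ lies in every $\cH_{\tau_i}$ for some integer $m$ prime to $p$. It vanishes at every $\tau_i$ and has value $m$ at zero.
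\end{proof}

Let $K$ be a sufficiently large power of $9$, and put
\[
 n=\lceil\log^2K\rceil,\qquad Q=K^n,\qquad s=\lceil\log^4K\rceil.
\]
In particular $2n<s$ and $Q\mid3^{2s}$. In Sections~\ref{sec:amplitude} and~\ref{sec:graph}, the positive constants $c,C$ and all implied constants depend only on $(\Lambda,T,\varepsilon)$.

Let $\sigma$ be the semicircle probability measure on $[-2\sqrt K,2\sqrt K]$. It is the spectral measure at the root of the infinite $K$-ary tree. Its odd moments vanish, and its $2j$th moment is $K^j$ times the $j$th Catalan number. Define
\[
 \rho_0(t)=\int e^{\ii\theta t}\,d\sigma(\theta),\qquad \rho_\tau=0\quad(\tau\in\cD\setminus\{0\}).
\]
We seek a return amplitude that agrees with $\rho_\tau$ to high order at each $\tau\in\cD$. We arrange integrality and positivity separately, and then combine them.

\begin{lemma}\label{lem:signed}
There is $f_0\in\chi\R[u]$ of degree $O(s^2)$ such that, for every $\tau\in\cD$, the function $f_0-\rho_\tau$ lies in $Q\cH_\tau$ and vanishes to order at least $2s$ at $\tau$.
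\end{lemma}
\begin{proof}
Since $9\mid K$, the function $\rho_0(t/3)$ lies in $\cH_0$. Lemma~\ref{lem:hurwitz}(c) gives integers $a_j$ such that $g=\chi\sum_{j<s}a_j\psi_j$ equals $\rho_0(t/3)+O(t^{2s})$. Put $f_1(t)=g(3t)$. Then $f_1-\rho_0$ vanishes to order at least $2s$ at zero, and its $j$th derivative there is divisible by $3^j$. Hence $f_1-\rho_0\in Q\cH_0$.

We have $u(3t)\in\Q[u]$ and $\chi(3t)\in\chi\Q[u]$. So $f_1\in\chi\R[u]$ has degree $O(s)$, and there is a positive integer $d$, independent of $K$, with $(2s)!\,d^sf_1\in\cH_\tau$ for all $\tau\in\cD$. Put $k=6ds$. As $(3d)^{2s}(2s)!$ divides $k!$, we have $k!f_1\in Q\cH_\tau$. With $w$ from Lemma~\ref{lem:separator}, set
\[
 f_0=\bigl(1-(1-w^k)^k\bigr)f_1.
\]
The function $(1-w^k)^k$ lies in $k!\,\cH_0$ and vanishes to order at least $k$ at zero. For $\tau\neq0$, the function $1-(1-w^k)^k\in w^k\Z[w]$ lies in $k!\,\cH_\tau$ and vanishes to order at least $k$ at $\tau$. The assertions follow.
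\end{proof}

\begin{lemma}\label{lem:positive}
There is $f_\infty\in\chi\R[u]$ such that $f_\infty-\rho_\tau$ vanishes to order at least $2s$ at $\tau$ for every $\tau\in\cD$. Its set of frequencies is $\Theta_*=\Theta\cap[-\theta_*,\theta_*]$ for some $\theta_*\in[\sqrt K,3\sqrt K]$, and its weights on $\Theta_*$ are at least $c^s/K$.
\end{lemma}
\begin{proof}
As in~\cite[Lemma~5.1]{Song}, choose integers $m_\tau$ with $\cos(m_\tau\delta\tau)<0$, which is possible because $\delta\tau\notin2\pi\Z$, and put
\[
 G(t)=\prod_{\tau\in\cD\setminus\{0\}}\frac{\cos(m_\tau\delta t)-\cos(m_\tau\delta\tau)}{1-\cos(m_\tau\delta\tau)}.
\]
Then $G(t)^{2s}=\mathbb E\,e^{\ii\xi t}$ for a symmetric random variable $\xi$ with values in $\delta\Z$. Its largest value $b$ is $O(s)$ and has probability at least $c^s$. Let $\Theta_0=\Theta\cap[-2\sqrt K,2\sqrt K]$. We claim that there are real numbers $\lambda_\theta\geq1/K$ such that
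\begin{equation}\label{eq:quadrature}
 \sum_{\theta\in\Theta_0}\lambda_\theta\,\mathbb E\,q(\theta+\xi)=\int q\,d\sigma
\end{equation}
for all real polynomials $q$ of degree less than $2s$. By Farkas' lemma, it is enough to prove
\begin{equation}\label{eq:farkas}
 \int q\,d\sigma\geq\frac1K\sum_{\theta\in\Theta_0}\mathbb E\,q(\theta+\xi)
\end{equation}
for each such $q\neq0$ that satisfies $\mathbb E\,q(\theta+\xi)\geq0$ for all $\theta\in\Theta_0$.

Scale $q$ so that $\max|q|=1$ on $\mathcal I=[-2\sqrt K-b,2\sqrt K+b]$. Markov's inequality for polynomials gives $|q'|\leq2s^2/\sqrt K$ on $\mathcal I$. Each point of $\mathcal I$ is within $O(s)$ of all values of $\theta+\xi$ for some $\theta\in\Theta_0$. Hence $q\geq-Cs^3/\sqrt K$ on $\mathcal I$. In particular $q$ takes the value $+1$, so $q\geq1/2$ on a subinterval of $\mathcal I$ of length $\sqrt K/(4s^2)$. The semicircle density vanishes like a square root at its endpoints, so this subinterval has $\sigma$-measure at least $cs^{-3}$. The left side of~\eqref{eq:farkas} is thus at least $cs^{-3}/2-Cs^3/\sqrt K$, while the right side is $O(1/\sqrt K)$. This proves the claim.

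By symmetry we may average $\lambda_\theta$ with $\lambda_{-\theta}$. Set $f_\infty(t)=G(t)^{2s}\sum_{\theta\in\Theta_0}\lambda_\theta e^{\ii\theta t}$ and $\theta_*=b+\max\Theta_0$. The vanishing at zero follows from~\eqref{eq:quadrature}, and the factor $G^{2s}$ supplies the other zeros. For each $\theta\in\Theta_*$, one of $\theta\pm b$ lies in $\Theta_0$. This gives the bound on the weights.
\end{proof}

\begin{proposition}\label{prop:amplitude}
There is $f(t)=\sum_{\theta\in\Theta_*}\mu_\theta e^{\ii\theta t}$, with $\mu_\theta=\mu_{-\theta}>0$, such that for every $\tau\in\cD$ the function $f-\rho_\tau$ lies in $Q\cH_\tau$ and vanishes to order at least $s$ at $\tau$.
\end{proposition}
\begin{proof}
Write $f_\infty-f_0=\chi q(u)$. The degree of $f_0$ is less than that of $f_\infty$, so $\deg q=\deg f_\infty$. At $\tau\in\cD$, the function $\chi$ vanishes to order at most one and $u-u(\tau)$ to order at most two. Hence $u(\tau)$ is a root of $q$ of multiplicity at least $s$.

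Let $l=|u(\cD)|$. Choose a positive integer $d$, independent of $K$, such that
\[
 P=d\prod_{a\in u(\cD)}(u-a)\qquad\text{and}\qquad d\chi u^i\quad(0\leq i<l)
\]
lie in $\cH_\tau$ for all $\tau\in\cD$. Repeated division by $P$ gives
\[
 f_\infty=f_0+\sum_{j\geq s}\sum_{i<l}c_{ij}\,Q\,d\chi u^i\,\frac{P^j}{j!},\qquad c_{ij}\in\R,
\]
where only terms of degree at most $\deg f_\infty$ occur. Define $f$ by rounding each $c_{ij}$ to a nearest integer. Lemmas~\ref{lem:hurwitz}(a) and~\ref{lem:signed} give the required divisibility and vanishing, and all frequencies of $f$ lie in $\Theta_*$.

The sum of the absolute values of the Fourier coefficients is submultiplicative. Rounding therefore changes each weight by at most
\[
 Q\sum_{j\geq s}C^j/j!\leq\exp(-s\log s+O(s)).
\]
This is less than $c^s/K$, so the weights remain positive.
\end{proof}

\section{Unweighted realization with a prescribed period}\label{sec:graph}
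The function $f$ defines an integral lattice with a skew-symmetric operator. Near the class we realize it by $K$-ary trees. The rest of the lattice contains only long vectors, which we spread over large cells.

\begin{lemma}\label{lem:squares}
Let $L_1$ be a Euclidean lattice of rank $R=O(\sqrt K)$ with integer inner products, in which every nonzero vector has squared norm at least $Q$. There are a basis $b_1,\ldots,b_R$ of $L_1$ and vectors $\varphi_1,\ldots,\varphi_R\in\Z^{R^2}$ such that
\[
 \langle\varphi_i,\varphi_j\rangle=\langle b_i,b_j\rangle\quad(i\neq j),\qquad \|b_i\|^2-\|\varphi_i\|^2\geq K^2\|b_i\|.
\]
\end{lemma}
\begin{proof}
Seysen~\cite{Seysen} proved that every lattice of rank $R$ has a basis $(b_i)$ whose dual basis $(b_i^*)$ satisfies $\|b_i\|\|b_i^*\|\leq\kappa:=\exp(C_0\log^2R)$ for all $i$, where $C_0$ is an absolute constant. Order such a basis by nondecreasing norm, and put $\alpha=1/(2R\kappa^2)$. For real $a_i$ we have $a_i=\langle b_i^*,\sum_ja_jb_j\rangle$, and so
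\[
 2\alpha\sum_ia_i^2\|b_i\|^2\leq\Bigl\|\sum_ia_ib_i\Bigr\|^2.
\]
Hence there are $g_i\in\R^R$ with $\|g_i\|^2=(1-2\alpha)\|b_i\|^2$ and $\langle g_i,g_j\rangle=\langle b_i,b_j\rangle$ for $i\neq j$. Round the coordinates of $g_i$ to obtain $g_i'\in\Z^R$. For $i\leq j$, this changes $\langle g_i,g_j\rangle$ by at most $3\sqrt R\|b_j\|$.

Put $t=\lceil Q^{1/4}\rceil$. For each $i<j$, write
\[
 \langle b_i,b_j\rangle-\langle g_i',g_j'\rangle=tq+r,\qquad q,r\in\Z,\quad |q|\leq3\sqrt R\|b_j\|/t,\quad|r|<t.
\]
Append two coordinates, equal to $(t,1)$ in $g_i'$, to $(q,r)$ in $g_j'$, and to zero in the other vectors. The resulting vectors $\varphi_i\in\Z^{R^2}$ have the required inner products, and
\[
 \|\varphi_i\|^2\leq\bigl(1-2\alpha+O(R^2Q^{-1/2})\bigr)\|b_i\|^2.
\]
Now $\alpha\geq\exp(-C\log^2K)$ and $Q\geq\exp(\log^3K)$. Thus $\|b_i\|^2-\|\varphi_i\|^2\geq\alpha\|b_i\|^2\geq K^2\|b_i\|$.
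\end{proof}

Let $W\subseteq\R^V$ be spanned by rational vectors. We say that $W$ has a \emph{sparse complement} if the lattice $W^\perp\cap\Z^V$ has a basis of $\{0,\pm1\}$-vectors whose supports pairwise meet in at most one point.

\begin{proposition}\label{prop:graph}
There is an oriented graph with skew adjacency matrix $A$, distinct vertices $a_x$ for $x\in\Lambda$, and an $A$-invariant subspace $W$ with sparse complement, such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item the eigenvalues of $A$ on $W$ lie in $\ii\Theta$;
\item $a_0$ has minimum vertex period $T$, and $e^{TxA}\e_{a_0}=\e_{a_x}$ for all $x\in\Lambda$;
\item the standard basis vectors in $W$ are exactly the $\e_{a_x}$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The lattice.} Take the weights $\mu_\theta$ from Proposition~\ref{prop:amplitude}. Consider the real space of functions $g:\Theta_*\to\mathbb C$ with $g(-\theta)=\overline{g(\theta)}$, with inner product $\sum_\theta\mu_\theta\overline{g_1(\theta)}g_2(\theta)$. Multiplication by $\ii\theta$ is a skew-symmetric operator $B$ of norm at most $3\sqrt K$. The vectors $v_x(\theta)=e^{\ii\theta Tx}$ satisfy
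\begin{equation}\label{eq:orbit}
 v_x=e^{TxB}v_0,\qquad\langle v_y,B^jv_x\rangle=f^{(j)}(T(x-y)).
\end{equation}
Let $L$ be the group generated by all $B^jv_x$. Its inner products are integers, so it is a $B$-invariant lattice of rank $O(\sqrt K)$.

Define monic integer polynomials by $p_{-1}=0$, $p_0=1$ and $p_{j+1}(X)=Xp_j(X)+Kp_{j-1}(X)$. The functions $p_j(\ii\theta)$ are rescaled Chebyshev polynomials of the second kind. They are orthogonal in $L^2(\sigma)$, with squared norms $K^j$. The vectors $v_{x,j}=p_j(B)v_x$ generate $L$. By~\eqref{eq:orbit} and Proposition~\ref{prop:amplitude},
\begin{equation}\label{eq:gram}
 \langle v_{y,i},v_{x,j}\rangle\equiv
 \begin{cases}K^j,&(y,i)=(x,j),\\0,&\text{otherwise}\end{cases}\pmod Q,
\end{equation}
with equality when $i+j<s$, and in particular when $i,j\leq n$.

Let $L_0$ be generated by the orthogonal vectors $v_{x,j}$ with $j\leq n$. For these vectors,~\eqref{eq:gram} gives $\langle v_{x,j},L\rangle\subseteq K^j\Z$. Orthogonal projection therefore maps $L$ onto $L_0$, and $L$ is the orthogonal direct sum of $L_0$ and $L_1=L\cap L_0^\perp$. The lattice $L_1$ is generated by the projections of the $v_{x,j}$ with $j>n$. For two such vectors $v,v'$, the projections have inner product
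\[
 \langle v,v'\rangle-\sum_{y\in\Lambda}\sum_{i\leq n}K^{-i}\langle v,v_{y,i}\rangle\langle v_{y,i},v'\rangle\in Q\Z.
\]
Hence Lemma~\ref{lem:squares} applies to $L_1$.

\emph{The vertices.} Extend the basis of $L_1$ given by that lemma to a basis $(b_i)$ of $L$ by adding the $v_{x,j}$ with $j\leq n$. Put $\varphi_i=0$ for the added vectors. The vertex set $V$ is the disjoint union of the set $Z$ of coordinates of the $\varphi_i$, which has size $O(K)$, and of cells $C_i$ of sizes $\|b_i\|^2-\|\varphi_i\|^2$. Then
\[
 \Phi b_i=\one_{C_i}+\varphi_i
\]
defines an isometric embedding $\Phi:L\to\Z^V$. The cell of $v_x=v_{x,0}$ is a single vertex $a_x$. Call $i$ \emph{inner} if $b_i=v_{x,j}$ for some $j<n$, and \emph{outer} otherwise. Every outer index satisfies
\begin{equation}\label{eq:room}
 |C_i|\geq K^2\|b_i\|.
\end{equation}

\emph{The arcs.} We construct a skew adjacency matrix $A=A'+A''$ with $A\Phi=\Phi B$. The matrix $A'$ has two kinds of arcs. First, for each $x$, make the cells of $v_{x,0},\ldots,v_{x,n}$ the levels of a $K$-ary tree, with entry $1$ in the position (child, parent). Second, for $z\in Z$ and outer $i$, join $z$ to vertices of $C_i$ so that $\sum_{v\in C_i}A'_{z,v}=(\Phi Bb_i)_z$. This is possible by~\eqref{eq:room}, because $\|Bb_i\|\leq3\sqrt K\|b_i\|$.

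Put $r_i=\Phi Bb_i-A'\Phi b_i\in\Z^V$. The relation $Bv_{x,j}=v_{x,j+1}-Kv_{x,j-1}$ gives $r_i=0$ for inner $i$. By the choice of the arcs of the second kind, every $r_i$ vanishes on $Z$. Since $B$ and $A'$ are skew-symmetric, the numbers
\[
 t_{ji}=\sum_{v\in C_j}r_i(v)=\langle\Phi b_j,r_i\rangle
\]
satisfy $t_{ji}=-t_{ij}$. An inner cell $C_j$ meets only tree arcs, so each $r_i$ is constant on it. The constant is zero because $t_{ji}=-t_{ij}=0$. A vertex $v$ of an outer cell has at most $|Z|+1$ neighbours in $A'$. For outer $i$, it follows from~\eqref{eq:room} that
\[
 |r_i(v)|\leq(3\sqrt K+|Z|+1)\|b_i\|\leq|C_i|/3.
\]

For outer indices $i,j$, possibly equal, and for $v\in C_j$ and $v'\in C_i$, set
\[
 F_{v,v'}=\frac{r_i(v)}{|C_i|}-\frac{r_j(v')}{|C_j|}-\frac{t_{ji}}{|C_i||C_j|}.
\]
Then $F$ is skew-symmetric, $|F_{v,v'}|\leq1$, and $\sum_{v'\in C_i}F_{v,v'}=r_i(v)$. For each unordered pair $\{i,j\}$, these entries form a flow with unit capacities and integer net outflows on the edges between $C_i$ and $C_j$, or inside $C_i$ if $i=j$. The integrality theorem for flows replaces it by a $\{0,\pm1\}$-valued flow with the same net outflows. Let $A''$ consist of these integer flows, so that $A''\Phi b_i=r_i$ for all $i$. No arc of $A'$ has both ends in outer cells. Hence $A=A'+A''$ is a skew adjacency matrix, and $A\Phi=\Phi B$.

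\emph{The subspace.} Let $W$ be the real span of $\Phi L$. Statements (a) and (b) follow from~\eqref{eq:orbit}, since $v_0$ has positive weight at every point of $\Theta_*$.

Fix $c_i\in C_i$. By~\eqref{eq:room}, there are disjoint sets $C_{i,z}\subseteq C_i\setminus\{c_i\}$ of sizes $|\varphi_i(z)|$, for $z\in Z$. The vectors
\[
 \e_v-\e_{c_i}\quad(v\in C_i\setminus\{c_i\}),\qquad
 \e_z-\sum_i\operatorname{sgn}(\varphi_i(z))\,\one_{C_{i,z}}\quad(z\in Z)
\]
lie in $W^\perp\cap\Z^V$. They form a basis of this lattice: the second family clears the coordinates in $Z$, and what remains has sum zero on every cell. Their supports pairwise meet in at most one point, so $W$ has a sparse complement. Every vertex other than the $a_x$ lies in one of these supports, which proves (c).
\end{proof}

\section{Global periodicity and proof of the classification theorem}\label{sec:global}
The eigenvalues of $A$ on $W^\perp$ are so far arbitrary. The following theorem controls them without disturbing $W$. When a vertex set is enlarged, vectors are extended by zero.

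\begin{theorem}\label{thm:extension}
Let $A$ be the skew adjacency matrix of an oriented graph on $V$. Let $W$ be an $A$-invariant subspace with sparse complement, on which the eigenvalues of $A$ lie in $\ii\Theta$. There is an oriented graph on a superset of $V$ whose skew adjacency matrix agrees with $A$ on $W$ and has all its eigenvalues in $\ii\Theta$.
\end{theorem}

The idea is to place $A$ beside $-A$ and attach new vertices to both in the same way. This adds a Gram matrix to $-A^2$, so the spectral condition becomes additive. The available Gram matrices are restricted by congruences at finitely many primes, and we treat those primes first.

Put $\nu=1$ if $\varepsilon=1$ and $\nu=2$ if $\varepsilon=-1$, and let $\omega=\ii\delta/\nu$. Then $\omega^2$ is a negative integer and
\[
 \ii\Theta=\omega(1+\nu\Z)=\pm\omega+\ii\delta\Z.
\]
We work over $\cO=\Z[\omega]$ and $J=\Q(\omega)$, and return to real matrices at the end. A matrix or vector is \emph{small} if each entry has the form $a+b\omega$ with $a,b\in\{0,\pm1\}$. For a prime $p$, put $\cO_p=\cO\otimes\Z_p$ and $J_p=J\otimes\Q_p$, with conjugation $\omega\mapsto-\omega$. Write $M=W^\perp\cap\Z^V$, and let $\det M$ be its Gram determinant.

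\begin{lemma}\label{lem:generators}
Suppose that $W$ has a sparse complement.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The skew-Hermitian $\cO$-matrices that vanish on $W$ have a $\Z$-basis of small matrices. It is also a $\Z_p$-basis for the corresponding matrices over $\cO_p$.
\item There is a finite set $\mathcal Y\subset M\otimes\cO$ of small vectors such that the matrices $yy^*$, $y\in\mathcal Y$, form a $\Z$-basis for the Hermitian $\cO$-matrices that vanish on $W$. They also form an $\R$-basis for the corresponding complex matrices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the columns $y_i$ of $Y_0$ be a basis of $M$ as in the definition of a sparse complement. Since $\Z^V/M$ is torsion-free, $Y_0$ has an integer left inverse. Over each of the rings in question, the Hermitian or skew-Hermitian matrices vanishing on $W$ are therefore exactly the matrices $Y_0EY_0^\tp$ with $E$ of the same type. For $i<j$, one of $y_i\pm y_j$ is a $\{0,\pm1\}$-vector; call it $y_{ij}$. For (a), take
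\[
 \omega y_iy_i^\tp,\qquad \omega y_{ij}y_{ij}^\tp,\qquad y_iy_j^\tp-y_jy_i^\tp\quad(i<j).
\]
The last matrix is small because the two supports share at most one point. For (b), let $\mathcal Y$ consist of the $y_i$, the $y_{ij}$, and the $y_i+\omega y_j$ with $i<j$.
\end{proof}

\subsection{Local diagonalization}
Call a skew-Hermitian matrix \emph{$p$-split on $M$} if $M\otimes J_p$ has an orthogonal basis of its eigenvectors with eigenvalues in $\omega(1+\nu\Z_p)$. It suffices that the matrix preserve $M\otimes J_p$ and be annihilated there by a product of distinct factors $X-\omega m$, $m\in1+\nu\Z_p$. Indeed, the module is then an orthogonal sum of eigenspaces, each of them nondegenerate. By polarization, a nonzero nondegenerate Hermitian module contains a vector $v$ with $v^*v\in\Q_p^\times$, and $J_pv$ splits off. This argument applies whether or not $J_p$ is a field.

\begin{lemma}\label{lem:local}
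Let $A$ and $W$ be as in Theorem~\ref{thm:extension}. On some superset of $V$ there are a small skew-Hermitian matrix $A_1$ with zero diagonal and an invariant subspace $W_1\supseteq W$, with sparse complement $M_1$, such that $A_1$ agrees with $A$ on $W$, has eigenvalues in $\ii\Theta$ on $W_1$, and is $p$-split on $M_1$ for every prime $p\mid2\det M_1$.
\end{lemma}
\begin{proof}
Let the columns of $\Phi$ be a basis of $W\cap\Z^V$. Write $A\Phi=\Phi B$ and $G=\Phi^\tp\Phi$, so $B$ is integral and $GB$ is skew-symmetric. Choose an integer matrix $\Psi_0$ with $\Psi_0^\tp\Phi=I$. Now add $4|V|$ isolated vertices, keeping the notation $V,A,\Phi,M$. The complement remains sparse. Let $\Pi$ be the set of primes dividing $2\det M$.

For $p\in\Pi$, consider the skew-Hermitian $\cO_p$-matrices that agree with $A$ on $W$. They preserve $M\otimes J_p$. Let $\mathcal G_p$ consist of those whose characteristic polynomial on $M\otimes J_p$ is $\prod_i(X-\omega m_i)$ with distinct $m_i\in1+\nu\Z_p$. Members of $\mathcal G_p$ are $p$-split on $M$. After division by $\omega$, each of the matrices under consideration is self-adjoint, so its characteristic polynomial on $M\otimes J_p$ lies in $\Q_p[X]$. Simple roots persist under small perturbations by Hensel's lemma, and thus $\mathcal G_p$ is open.

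We show that $\mathcal G_p$ is nonempty. Write $-1=a_1^2+\cdots+a_4^2$ in $\Z_p$, and let $\Psi$ have row blocks $\Psi_0,a_1\Psi_0,\ldots,a_4\Psi_0$, the last four on the added vertices. The columns of $\Phi$ and $\Psi$ have the unimodular Gram matrix $\left(\begin{smallmatrix}G&I\\I&0\end{smallmatrix}\right)$, so they span an orthogonal direct summand of $\cO_p^V$. Define
\[
 A_p\Phi=\Phi B,\qquad A_p\Psi=-\Psi B^\tp,
\]
and let $A_p$ be multiplication by $\omega$ on the orthogonal complement of that summand. Then $A_p$ is a skew-Hermitian $\cO_p$-matrix agreeing with $A$ on $W$. It is annihilated by a polynomial with distinct roots in $\ii\Theta$, so it is $p$-split on $M$. A sufficiently small change of its eigenvalues in an orthogonal eigenbasis of $M\otimes J_p$ makes them distinct and keeps the entries in $\cO_p$. This gives a member of $\mathcal G_p$.

By Lemma~\ref{lem:generators}(a) and the Chinese remainder theorem, there are small skew-Hermitian matrices $E_1,\ldots,E_l$, possibly with repetitions, that vanish on $W$ and satisfy $A+\sum_jE_j\in\mathcal G_p$ for all $p\in\Pi$. Let $q$ be a high power of the product of the primes in $\Pi$. By openness,
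\begin{equation}\label{eq:blocks}
 A+\sum_j\lambda_jE_j\in\mathcal G_p\qquad(p\in\Pi,\ \lambda_1,\ldots,\lambda_l\in\{1,1-q\}).
\end{equation}
Let $Z_j$ act on $(\R^q)^{\otimes l}$ as $I-\one\one^\tp$ in the $j$th factor and as the identity in the others. Put
\[
 A_1=A\otimes I+\sum_jE_j\otimes Z_j,\qquad W_1=W\otimes(\R^q)^{\otimes l}.
\]
The matrices $I,Z_1,\ldots,Z_l$ have disjoint supports, so $A_1$ is small with zero diagonal. It acts as $A$ on each coordinate copy of $W$, and we identify $W$ with one of them. The lattice $M_1$ is an orthogonal sum of copies of $M$, so it is sparse and $2\det M_1$ has the set of prime divisors $\Pi$. Finally, the $Z_j$ have a common rational orthogonal eigenbasis, with eigenvalues $1$ and $1-q$. This decomposes $A_1$ into the blocks~\eqref{eq:blocks}, so $A_1$ is $p$-split on $M_1$.
\end{proof}

\subsection{Adding a Gram matrix}
\begin{lemma}\label{lem:gram}
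Let $A_1$, $W_1$ and $M_1$ be as in Lemma~\ref{lem:local}, and let $\eta\in\{1,-1\}$. There is a small matrix $Y_\eta$, with columns orthogonal to $W_1$, such that every eigenvalue of
\[
 -(A_1-\eta\omega I)^2+8Y_\eta Y_\eta^*
\]
has the form $Nm^2$ with $m\in\Z$.
\end{lemma}
\begin{proof}
Put $S=-(A_1-\eta\omega I)^2$, a Hermitian $\cO$-matrix. An eigenvalue $\omega m$ of $A_1$ gives the eigenvalue $N((m-\eta)/\nu)^2$ of $S$. In particular, the eigenvalues of $S$ on $W_1$ already have the required form. Let $P$ be the orthogonal projection onto $W_1^\perp$, and let $\Pi$ be the set of primes dividing $2\det M_1$. For $p\notin\Pi$, the entries of $P$ lie in $\Z_p$.

Since $A_1$ is $p$-split for $p\in\Pi$, and by the spectral theorem, we can write
\[
 SP=\sum_iNm_{i,p}^2P_{i,p}\quad(m_{i,p}\in\Z_p),\qquad
 \sum_{y\in\mathcal Y}yy^*=\sum_iNm_{i,\infty}^2P_{i,\infty}\quad(m_{i,\infty}\in\R).
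\]
Here $\mathcal Y$ is given by Lemma~\ref{lem:generators}(b) for $W_1$, and the $P_{i,p}$ and $P_{i,\infty}$ are the rank-one projections of orthogonal bases of $M_1\otimes J_p$ and $M_1\otimes\mathbb C$.

By weak approximation, $J$ is dense in $\mathbb C\times\prod_{p\in\Pi}J_p$. Approximate all these bases by one basis of $M_1\otimes J$, and apply the Gram--Schmidt process without normalization. That process fixes an orthogonal basis and is continuous near it. We obtain mutually orthogonal rank-one projections $P_i$ over $J$, with sum $P$, as close as we wish to $P_{i,\infty}$ and to every $P_{i,p}$. Fix them so that
\begin{itemize}[leftmargin=*]
\item $\sum_iNm_{i,p}^2P_i-SP$ has entries in $8\cO_p$ for every $p\in\Pi$;
\item $\sum_iNm_{i,\infty}^2P_i$ has positive coordinates in the basis $(yy^*)_{y\in\mathcal Y}$.
\end{itemize}

Next require integers $m_i$ to be congruent to $m_{i,p}$ modulo a high power of each $p\in\Pi$, and to clear the denominators of $P_i$ at all other primes. Then
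\[
 R=\sum_iNm_i^2P_i-SP
\]
has entries in $8\cO_p$ for every prime $p$, and hence in $8\cO$. It is Hermitian and vanishes on $W_1$. The requirements on $m_i$ are compatible congruences to a fixed modulus, so they have solutions $m_i=t\,m_{i,\infty}+O(1)$ as $t\to\infty$. For large $t$, the coordinates of $R/8$ in the basis $(yy^*)$ are positive integers $k_y$. Let $Y_\eta$ have $k_y$ columns equal to $y$, for each $y\in\mathcal Y$. Then $S+8Y_\eta Y_\eta^*=S+R$ acts as $S$ on $W_1$ and as $\sum_iNm_i^2P_i$ on $W_1^\perp$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $o_1=\one,o_2,o_3,o_4$ be the columns of a Hadamard matrix of order four, and put $F=\one\one^\tp-2I_4$. The entries of $F$ are $\pm1$, and $Fo_k=2\eta_ko_k$ with $(\eta_1,\ldots,\eta_4)=(1,-1,-1,-1)$. Let $Y$ have the four column blocks $Y_{\eta_k}\otimes o_k$, and let $D$ be the diagonal matrix equal to $\eta_k$ on the $k$th block. Define
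\[
 A_2=\begin{pmatrix}
 A_1\otimes I_4&0&-Y\\
 0&-A_1\otimes I_4+\omega I\otimes F&-Y\\
 Y^*&Y^*&\omega D
 \end{pmatrix}.
\]
This matrix is skew-Hermitian, and it is small because $A_1$ has zero diagonal. Identify $W$ with $W\otimes\e_1$ in the first summand. The columns of $Y$ are orthogonal to this subspace, so $A_2$ agrees with $A$ on $W$.

In the orthonormal basis $(o_k/2)$, the matrix $A_2$ splits into four blocks of the form $\eta\omega I+E$, where
\[
 E=\begin{pmatrix}C&0&-2Y_\eta\\0&-C&-2Y_\eta\\2Y_\eta^*&2Y_\eta^*&0\end{pmatrix},\qquad C=A_1-\eta\omega I.
\]
The matrix $E$ maps the subspace $\{(v,v,0)\}$ and its orthogonal complement $\{(v,-v,z)\}$ into each other. So $E^2$ has the same nonzero eigenvalues on both. On the first subspace it acts as $C^2-8Y_\eta Y_\eta^*$. By Lemma~\ref{lem:gram}, the eigenvalues of $E$ lie in $\ii\delta\Z$, and those of $A_2$ lie in $\ii\Theta$.

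It remains to remove $\omega$. The recursion
\[
 \Omega_0=(0),\qquad\Omega_{k+1}=\begin{pmatrix}\Omega_k&-I\\I&-\Omega_k\end{pmatrix}
\]
gives skew-symmetric $\{0,\pm1\}$-matrices with $\Omega_k^2=-kI$. Take $\Omega=\Omega_k$ with $k=-\omega^2$. Write $A_2=A_2'+\omega A_2''$, where $A_2'$ is a skew-symmetric and $A_2''$ a symmetric $\{0,\pm1\}$-matrix. Since $\Omega$ has zero diagonal,
\[
 \widetilde A=A_2'\otimes I+A_2''\otimes\Omega
\]
is a skew adjacency matrix. Diagonalizing $\Omega$ shows that $\widetilde A$ is similar to a direct sum of copies of $A_2$ and its complex conjugate. Its eigenvalues therefore lie in $\ii\Theta$. On $W$ we have $A_2'=A$ and $A_2''=0$, so $\widetilde A$ acts as $A$ on $W\otimes\e_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i), and Proposition~\ref{prop:necessity} gives both necessity statements. For sufficiency with either sign $\varepsilon$, apply Theorem~\ref{thm:extension} to the graph of Proposition~\ref{prop:graph}. All eigenvalues of the new skew adjacency matrix lie in $\ii\Theta$, so $U(T)=\varepsilon I$. The walk from $a_0$ is unchanged and stays in $W$. Thus $a_0$ has minimum vertex period $T$ and reaches $a_x$ at time $Tx$. It has no other target, by Proposition~\ref{prop:graph}(c). The connected component of $a_0$ is the required graph.
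\end{proof}

\section{Consequences of the classification}\label{sec:consequences}
\subsection{Possible periods and transfer times}
The set $\{0\}$ occurs for every positive integer $N$, and $\{0,1/2\}$ occurs exactly for even $N$. For any other set, one number determines all the periods.

\begin{corollary}\label{cor:periods}
Suppose that a finite set $\Lambda\ni0$ satisfies~\eqref{eq:cos} and is not contained in $\{0,1/2\}$. There is $T_\Lambda>0$ such that the periods with which $\Lambda$ is realized are exactly $T_\Lambda,T_\Lambda/2,T_\Lambda/3,\ldots$.
\end{corollary}
\begin{proof}
At least one period occurs, by~\cite[Theorem~1.1]{Song}. Some $\cot(\pi(x-y))$ is nonzero, so by (iii) all possible values of $\sqrt N$ have rational ratios. Hence $N=q^2\Delta$ with $\Delta$ fixed and squarefree. Since $q^2\equiv q\pmod2$, condition (iii) says that $q\bigl(\sqrt\Delta\cot(\pi(x-y))-\Delta\bigr)\in2\Z$ for all $x\neq y$. The integers $q$ with this property form a group.
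\end{proof}

For example, $T_\Lambda$ equals $2\pi$ for $\{0,1/4\}$, equals $\pi$ for $\frac14\Z/\Z$, and equals $\pi/\sqrt3$ for $\frac16\Z/\Z$. The six-vertex class in~\cite[Corollary~7.2]{Song} thus has the longest period allowed for its set of normalized times.

\begin{corollary}\label{cor:times}
A real number $t$ is a time of PST between distinct vertices of some mixed graph if and only if $\sqrt N\cot(t\sqrt N/2)$ is defined and lies in $N+2\Z$ for some positive integer $N$. In particular, for coprime positive integers $a$ and $b$, the time $a\pi/b$ occurs if and only if $b$ is even.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main}, using $\Lambda=\{0,t/T\}$ for sufficiency. If $b$ is even, take $N=b^2$. Suppose that $b$ is odd and that $N$ satisfies the condition. Then $e^{\ii\pi a\sqrt N/b}$ is algebraic, so $q=\sqrt N$ is an integer by the Gelfond--Schneider theorem. Now $\cot(\pi aq/(2b))$ is rational, so it is $0$ or $\pm1$. The values $\pm1$ require $aq/b\in\frac12+\Z$, which is impossible for odd $b$. The value $0$ requires $aq/b$ to be odd and $N$ to be even, which is also impossible.
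\end{proof}

\subsection{Regular graphs and Cayley graphs}
\begin{proof}[Proof of Theorem~\ref{thm:regular}]
\emph{Regular graphs.} By~\cite[Theorem~1.1]{Song} and Theorem~\ref{thm:main}, some pair $(\Lambda,T)$ has an oriented realization whose skew adjacency eigenvalues lie in $\ii\delta\Z$. The vertices of the class have a common degree $d_1$, because $U(t)$ is orthogonal and commutes with that matrix. Pass to the Cartesian power with exponent $4Nd_1$. Its transition matrix is a tensor power of $U(t)$, so the constant tuples of class vertices form a complete class realizing $(\Lambda,T)$. They are pairwise nonadjacent and have degree $d=4Nd_1^2$.

Take two copies of this graph, add $N+2$ isolated vertices, and let $A$ be the skew adjacency matrix. Let $S$ be the union of the two copies of the class, let $V'$ be the set of other vertices, and put $D=A[V',V']$. The number of arcs of $D$ is even. By a \emph{star} we mean the skew adjacency matrix, on $V'$, of an orientation of $K_{1,N}$; its eigenvalues are $0$ and $\pm\ii\delta$. The sum of two arcs on adjacent edges is a sum of two stars whose other arcs cancel. By telescoping, the sum of any two arcs is a sum of stars. Hence $D=D_1+\cdots+D_l$ for some stars $D_k$.

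Let $r$ be a large power of two, and choose $l+4$ directions in the affine plane $\mathbb F_r^2$. Let $Z_k$ be the $01$-matrix that records whether two points, possibly equal, lie on a line of the $k$th direction. Then $Z_k\one=r\one$, $Z_k^2=rZ_k$, and $Z_jZ_k=\one\one^\tp$ for $j\neq k$. On $S\cup(V'\times\mathbb F_r^2)$, define
\[
 A_r=\begin{pmatrix}0&A[S,V']\otimes\one^\tp\\A[V',S]\otimes\one&\sum_{k\leq l}D_k\otimes Z_k\end{pmatrix}.
\]
In the lower right corner, the block for two equal points is $D$, and the block for two distinct points is a star or zero. So $A_r$ is a skew adjacency matrix. It acts as $rA$ on the span of the orthonormal vectors $\e_a$, $a\in S$, and $\e_v\otimes\one/r$, $v\in V'$. On the orthogonal complement it is a direct sum of copies of the $rD_k$ and a zero matrix. Thus $A_r$ realizes $(\Lambda,T/r)$ and has all its eigenvalues in $\ii r\delta\Z$.

The vertices of $S$ have degree $r^2d$. The vertices of $\{v\}\times\mathbb F_r^2$ have a common degree $O(r)$. By the four-square theorem we can write it as $r^2d-\sum_{k=1}^4a_{vk}^2$ with integers $a_{vk}$. Choose $\pm1$-vectors $\xi_1,\ldots,\xi_4$ with sum zero, where $\xi_k$ is constant on the lines of direction $l+k$. Take $d$ disjoint copies of $A_r$, and let $y_{vk}$ equal $\e_v\otimes\xi_k$ on every copy. These are mutually orthogonal kernel vectors, each with $r^2d$ nonzero entries, and they are orthogonal to the walk from the class.

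For each $v$ and $k$, add $a_{vk}^2$ new vertices, each having $y_{vk}$ as its column. The graph becomes regular of degree $r^2d$, and the walk from the class is unchanged. The only new eigenvalues are $0$ and $\pm\ii a_{vk}r\sqrt d\in\ii r\delta\Z$. The component containing a copy of the class is the required graph.

\emph{Cayley graphs.} By~\cite[Section~8]{Song}, only the five listed grids can occur, so it suffices to find classes of these sizes. Let $A_\triangle$ be the skew adjacency matrix of the directed triangle, and $A_{\mathrm{quat}}$ that of the Cayley graph of the quaternion group with connection set $\{i,j,k\}$. Their return amplitudes are $(1+2\cos\sqrt3t)/3$ and $(1+\cos2\sqrt3t)/2$. Put $\tau=\pi/(6\sqrt3)$. Then $e^{4\tau A_\triangle}$ is a translation of order three. The translation by the central involution is $e^{3\tau A_{\mathrm{quat}}}$, since $A_{\mathrm{quat}}^2$ is $0$ on its $1$-eigenspace and $-12I$ on its $(-1)$-eigenspace. These graphs give sizes three and two. The Cayley graph $A_\triangle\otimes\one_2\one_2^\tp$ is periodic with return amplitude at least $1/3$, which gives size one. Size four occurs in $\operatorname{Cay}(\Z/8\Z,\{1,2,5\})$; see~\cite[Section~10.2]{GZ}.

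For size six, let $\Gamma_m$ be the negative of the adjacency matrix of the Hamming graph on $(\Z/12\Z)^m$. Its eigenvalues are congruent to $m$ modulo $12$. Since $e^{12\tau A_{\mathrm{quat}}}$ and $e^{12\tau A_\triangle}$ are identity matrices,
\[
 \exp(\tau A_{\mathrm{quat}}\otimes\Gamma_3)=e^{3\tau A_{\mathrm{quat}}}\otimes I,\qquad
 \exp(\tau A_\triangle\otimes\Gamma_4)=e^{4\tau A_\triangle}\otimes I.
\]
Both $A_{\mathrm{quat}}\otimes\Gamma_3$ and $A_\triangle\otimes\Gamma_4$ define oriented Cayley graphs. In their Cartesian product, $U(\tau)$ is a translation of order six. The component of the identity is a connected oriented Cayley graph whose class has at least six vertices, and hence exactly six.
\end{proof}

The last group is solvable. This does not conflict with the exclusion of size six for solvable groups in~\cite[Theorem~4.1]{CPRS}, because our connection set is not closed under conjugation.

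\section{Concluding remarks and open questions}\label{sec:remarks}
Theorem~\ref{thm:main} answers Question~\ref{q:main} in full. The only obstruction is the integrality condition (iii), and requiring global periodicity at the minimum vertex period excludes nothing further. We have not obtained regularity at a prescribed period, since the proof of Theorem~\ref{thm:regular} divides the period by a large power of two.

\begin{question}
Is every pair $(\Lambda,T)$ satisfying condition \textup{(iii)} of Theorem~\ref{thm:main} realized by a connected regular mixed graph?
\end{question}

We have not estimated the orders of our graphs, and the problem of minimum order in~\cite[Question~3]{Song} is not addressed here. That problem has a natural counterpart for global periodicity.

\begin{question}
How much larger than a smallest realization of $(\Lambda,T)$ must a globally periodic realization be?
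\end{question}

\end{document}
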